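\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\od}{\overline{\xi}}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Xind}{Xind}

\begin{document}

\title{{\bf Short Proofs of Two Theorems on the \\ Local Orthogonality Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local orthogonality dimension of a graph is the least $\ell$ for which the graph has an orthogonal representation in which every closed neighborhood spans at most $\ell$ dimensions. Attias and Haviv (2021) introduced this parameter and proved two main theorems on its value. It is at least $\lceil t/2 \rceil+1$ for topologically $t$-chromatic graphs over every field, and it equals the chromatic number for complements of line graphs over the reals.

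We give short proofs of both theorems, using only the definitions and elementary linear algebra. For the first, we show that a labeling of Alishahi and Meunier suffices by itself, without a Fan-type lemma or a colorful bipartite subgraph. For the second, we remove one independent set and represent the remaining graph inside the span of a single neighborhood. This argument also extends the second theorem to all fields, and shows that the minrank of a line graph equals its clique cover number.
\end{abstract}

\section{Introduction}

This paper simplifies the proofs of the two main theorems of Attias and Haviv~\cite{AH} on the value of the {\em local orthogonality dimension}. We first recall the theorems and their known proofs, and then describe what changes. All graphs are finite and simple, and $N(v)$ denotes the set of neighbors of a vertex $v$.

\paragraph*{Local orthogonality dimension.}
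For a field $\Fset$ and $x,y \in \Fset^d$, write $\langle x,y \rangle = \sum_i x_i y_i$. An {\em orthogonal representation} of a graph $G=(V,E)$ over $\Fset$, a notion going back to Lov\'asz~\cite{Lovasz79}, is a family $(u_v)_{v \in V}$ of vectors in some $\Fset^d$ with $\langle u_v,u_v \rangle \neq 0$ for all $v$ and $\langle u_v,u_w \rangle = 0$ for all adjacent $v,w$. Over $\C$, the Hermitian product may be used instead.

\begin{definition}[\cite{AH}]
An orthogonal representation has {\em locality} at most $\ell$ if for each vertex $v$, the vectors $u_w$ with $w \in \{v\} \cup N(v)$ span a space of dimension at most $\ell$. The least $\ell$ for which $G$ has such a representation over $\Fset$ is its {\em local orthogonality dimension} $\od_l(G,\Fset)$.
\end{definition}

The vector $u_v$ is orthogonal to the vectors of the neighbors of $v$ but not to itself, so it lies outside their span. Hence, if the locality is at most $\ell$, then every vertex $v$ satisfies
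\begin{equation}\label{eq:open}
\dim \linspan \{u_w \mid w \in N(v)\} \leq \ell-1.
\end{equation}

The parameter is modeled on the local chromatic number $\chi_l(G)$ of Erd\H{o}s et al.~\cite{Erdos}, the least $\ell$ for which some proper coloring uses at most $\ell$ colors on each closed neighborhood. Replacing colors by standard basis vectors gives
\begin{equation}\label{eq:upper}
\od_l(G,\Fset) \leq \chi_l(G) \leq \chi(G).
\end{equation}

\paragraph*{The topological lower bound.}
As in~\cite{AH}, a graph $G$ is called {\em topologically $t$-chromatic} if $t \leq \Xind(\Hom(K_2,G))+2$ (see Definition~\ref{def:xind}). The following theorem strengthens a bound on $\chi_l$ due to Simonyi and Tardos~\cite{ST} and to Simonyi, Tardif, and Zsb\'an~\cite{STZ}.

\begin{theorem}[{\cite[Theorem~1.5]{AH}}]\label{thm:top}
Let $\Fset$ be a field and let $G$ be a topologically $t$-chromatic graph that has an edge. Then $\od_l(G,\Fset) \geq \lceil t/2 \rceil+1$.
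\end{theorem}

\noindent
In~\cite{AH}, this is deduced from the main theorem of Alishahi and Meunier~\cite{AM}, which supplies a balanced complete bipartite subgraph with linearly independent vectors on each side. That theorem is proved by labeling $\Hom(K_2,G)$ and extracting a chain of alternating signs with the Fan-type lemma of Alishahi, Hajiabolhassan, and Meunier~\cite{AHM}.

\paragraph*{Complements of line graphs.}
Daneshpajouh, Meunier, and Mizrahi~\cite{DMM} showed that the second inequality of~\eqref{eq:upper} is an equality for complements of line graphs. Over the reals, so is the first.

\begin{theorem}[{\cite[Theorem~1.6]{AH}}]\label{thm:line}
Every complement $G$ of a line graph satisfies $\od_l(G,\R)=\chi(G)$.
\end{theorem}

\noindent
The proof in~\cite{AH} is an induction that starts from an optimal representation of minimum ambient dimension. It has three cases, according to which vectors are proportional, and the last case splits into two more. The representation is restricted or modified in four ways, and its locality has to be checked each time. We know of no other published proof of either theorem.

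\subsection{Our Contribution}

We prove Theorems~\ref{thm:top} and~\ref{thm:line} at full strength, without relying on any earlier result. The other theorems of~\cite{AH}, on the Kneser graph $K(n,3)$, on hardness, and on index coding, are not treated here.

Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}. The labeling and the check that it preserves order are due to Alishahi and Meunier~\cite{AM}. Our only addition is the observation that locality bounds the range of this labeling, so the theorem follows from the definition of the cross-index. The Fan-type lemma, the alternating chain, and the balanced bipartite subgraph are not needed.

Theorem~\ref{thm:line} is proved in Section~\ref{sec:line}. Given a representation of locality $\ell$, we remove one independent set and place {\em all} remaining vertices in the span of one open neighborhood. This space has dimension at most $\ell-1$, so the locality drops automatically. The proof has two cases of a few lines each, and it needs neither an analysis of proportional vectors nor a minimal ambient dimension. From~\cite{AH} we keep the subspaces $W_S$, the deletion of a star in the inductive step, and the observation that several of these subspaces coincide in our second case. Leaving one neighborhood untouched and reassigning the rest has a precedent for colorings in~\cite{DMM}, where it is used to show that every closed neighborhood has at least $\chi(G)-1$ colors.

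The simpler argument also gives more. The {\em minrank} $\minrank_\Fset(H)$ of a graph $H$, introduced by Haemers~\cite{Haemers}, is the least rank of a matrix over $\Fset$, indexed by the vertices of $H$, whose diagonal entries are nonzero and whose entries at distinct non-adjacent vertices are zero. In Section~\ref{sec:fields} we prove the following extension, which we have not found in the literature. It is not used in the two proofs above.

\begin{theorem}\label{thm:fields}
For every field $\Fset$ and every complement $G$ of a line graph,
\[ \od_l(G,\Fset) = \minrank_\Fset(\overline{G}) = \chi(G). \]
\end{theorem}

\section{The Topological Lower Bound}\label{sec:top}

In this section we prove Theorem~\ref{thm:top}. We first spell out its hypothesis.

\begin{definition}[\cite{STZ}]\label{def:xind}
The poset $\Hom(K_2,G)$ consists of the pairs $(X,Y)$ of nonempty vertex sets such that every vertex of $X$ is adjacent to every vertex of $Y$, ordered by inclusion in both coordinates. For $m \geq 0$, let $Q_m$ be the poset on $\{\pm 1,\ldots,\pm(m+1)\}$ in which $p$ is strictly below $q$ when $|p|<|q|$. For a graph $G$ with an edge, the {\em cross-index} $\Xind(\Hom(K_2,G))$ is the least $m$ for which there is an order-preserving map $\phi:\Hom(K_2,G) \to Q_m$ satisfying $\phi(Y,X)=-\phi(X,Y)$.
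\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take an orthogonal representation $(u_v)$ of locality $\ell=\od_l(G,\Fset)$. For a vertex set $X$, put $U_X=\linspan\{u_v \mid v \in X\}$, and fix any total order on these subspaces.

Let $(X,Y) \in \Hom(K_2,G)$. Each of $X$ and $Y$ is a nonempty subset of an open neighborhood, so by~\eqref{eq:open}, both $\dim U_X$ and $\dim U_Y$ lie between $1$ and $\ell-1$. Also $U_X \neq U_Y$, since for $v \in X$ the vector $u_v$ is orthogonal to $U_Y$ but not to itself. We can therefore define $\phi:\Hom(K_2,G) \to Q_{2\ell-4}$ by
\[ \phi(X,Y) = \pm(\dim U_X+\dim U_Y-1), \]
with the plus sign exactly when $U_X$ precedes $U_Y$. Then $\phi(Y,X)=-\phi(X,Y)$. Enlarging the pair $(X,Y)$ either increases $|\phi|$ or leaves both subspaces, and hence $\phi$, unchanged. So $\phi$ preserves order, and
\[ t \leq \Xind(\Hom(K_2,G))+2 \leq 2\ell-2. \]
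As $\ell$ is an integer, $\ell \geq \lceil t/2 \rceil+1$.
\end{proof}

\section{Complements of Line Graphs over the Reals}\label{sec:line}

In this section we prove Theorem~\ref{thm:line}. We use the following notation.

\begin{definition}
For a finite family $\calF$ of $2$-element sets, $K(\calF)$ is the graph on $\calF$ whose edges join disjoint sets. For a set $S$, put $\calF_S=\{B \in \calF \mid B \cap S=\emptyset\}$.
\end{definition}

\noindent
The complement of the line graph of a graph with edge set $\calF$ is $K(\calF)$. Its independent sets are the intersecting subfamilies of $\calF$, and the neighborhood of a vertex $A$ is $\calF_A$.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By~\eqref{eq:upper}, it suffices to show that if $K(\calF)$ has a real orthogonal representation $(u_B)_{B \in \calF}$ of locality at most $\ell$, then it is $\ell$-colorable. We use induction on $\ell \geq 0$. There is nothing to prove if $\calF$ is empty, which it must be when $\ell=0$.

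Put $W_S=\linspan\{u_B \mid B \in \calF_S\}$. Choose $A=\{i,j\} \in \calF$ with $\dim W_A$ as large as possible, and write $W=W_A$. By~\eqref{eq:open}, $\dim W \leq \ell-1$. We will find an intersecting family $\calI \subseteq \calF$ and an orthogonal representation of $K(\calF \setminus \calI)$ {\em with all its vectors in $W$}. Its locality is then at most $\ell-1$, so by induction $\ell-1$ colors suffice for $\calF \setminus \calI$, and one more color covers $\calI$.

Consider the elements $k \neq j$ with $\{i,k\} \in \calF$. Each of them satisfies $W_{\{i,j,k\}} \subseteq W$.

\medskip\noindent
{\em Case 1: $W_{\{i,j,k\}} \neq W$ for every such $k$.}
Let $\calI$ consist of the members of $\calF$ that contain $j$. The remaining sets are the members of $\calF_A$ and the sets $\{i,k\}$. Keep the vectors of $\calF_A$, which lie in $W$, and give each $\{i,k\}$ a nonzero vector of $W$ orthogonal to the proper subspace $W_{\{i,j,k\}}$. This is an orthogonal representation, because the remaining neighbors of $\{i,k\}$ are the members of $\calF_{\{i,j,k\}}$, whose vectors are unchanged.

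\medskip\noindent
{\em Case 2: $W_{\{i,j,k\}} = W$ for some such $k$.}
Every $B \in \calF$ contained in $\{i,j,k\}$ satisfies $W_B \supseteq W_{\{i,j,k\}} = W$, so $W_B=W$ by the choice of $A$. Let $\calI$ consist of the members of $\calF$ that meet all these sets $B$. Any other member of $\calF$ is disjoint from one of them, so its vector already lies in $W$. Finally, $\calI$ is intersecting. If $\{j,k\} \in \calF$, then $\calI$ consists of $\{i,j\}$, $\{i,k\}$, and $\{j,k\}$. Otherwise, each member of $\calI$ meets $\{i,j\}$ and $\{i,k\}$ and differs from $\{j,k\}$, so it contains $i$.
\end{proof}

\section{General Fields and Minrank}\label{sec:fields}

In this section we prove Theorem~\ref{thm:fields}. The preceding proof used the real field only in Case~1, where the new nonzero vectors must not be self-orthogonal. Over a general field, the induction hypothesis supplies a substitute. To treat minrank at the same time, we work with the bi-representations used in~\cite{Peeters}. Throughout this section, $\langle \cdot,\cdot \rangle$ is bilinear.

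\begin{definition}
A {\em bi-representation} of a graph over $\Fset$ assigns to each vertex $v$ two vectors $x_v,y_v \in \Fset^d$, such that $\langle x_v,y_v \rangle \neq 0$ for all $v$ and $\langle x_v,y_w \rangle = \langle x_w,y_v \rangle = 0$ for all adjacent $v,w$. Its {\em rank} is the rank of the matrix $(\langle x_v,y_w \rangle)_{v,w}$. It has {\em locality} at most $\ell$ if on every closed neighborhood, the $x$-vectors span at most $\ell$ dimensions and so do the $y$-vectors.
\end{definition}

\begin{remark}\label{rem:bi}
Inequality~\eqref{eq:open} holds for the $x$-vectors and for the $y$-vectors, for the same reason as before. Moreover, a square matrix of rank $s$ can be written as $(\langle x_v,y_w \rangle)_{v,w}$ with all vectors in $\Fset^s$. Thus a graph with a bi-representation of rank $s$ has one of locality at most $s$.
\end{remark}

\begin{proposition}\label{prop:bi}
Let $\calF$ be a finite family of $2$-element sets. If $K(\calF)$ has a bi-representation over $\Fset$ of locality at most $\ell$, then $\chi(K(\calF)) \leq \ell$.
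\end{proposition}

\begin{proof}
We use induction on $\ell \geq 0$. Suppose that $\chi(K(\calF))>\ell$, so that $\calF$ is nonempty and $\ell \geq 1$. We have the following property.
\begin{itemize}
\item[$(*)$] If $\calF'$ is obtained from $\calF$ by removing $r \geq 1$ intersecting families, then every bi-representation of $K(\calF')$ has rank at least $\ell-r+1$.
\end{itemize}
Indeed, otherwise Remark~\ref{rem:bi} and the induction hypothesis color $\calF'$ with $\ell-r$ colors, and $r$ more colors cover the rest of $\calF$.

Let $X_S$ and $Y_S$ be the spans of the $x$-vectors and of the $y$-vectors of $\calF_S$. Fix any $A=\{i,j\} \in \calF$, and write $X=X_A$ and $Y=Y_A$. Both spaces have dimension at most $\ell-1$. By $(*)$, applied to $\calF_A$ with $r=2$, the pairing $\langle \cdot,\cdot \rangle$ on $X \times Y$ has rank at least $\ell-1$. So it is nondegenerate, and $\dim X=\dim Y=\ell-1$.

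Let $\{i,k\} \in \calF$ with $k \neq j$, and put $C=\{i,j,k\}$. If $X_C=X$, then every $B \in \calF$ contained in $C$ satisfies $X_B=X$, since $X_B \supseteq X_C$ and $\dim X_B \leq \ell-1$. After removing the intersecting family $\calI$ of Case~2 above, all $x$-vectors lie in $X$, contradicting $(*)$ with $r=1$. Hence $\dim X_C \leq \ell-2$, and symmetrically $\dim Y_C \leq \ell-2$. Now $(*)$, applied to $\calF_C$ with $r=3$, shows that both dimensions equal $\ell-2$ and that the pairing on $X_C \times Y_C$ is nondegenerate.

By counting dimensions, there are a nonzero $x \in X$ orthogonal to $Y_C$ and a nonzero $y \in Y$ orthogonal to $X_C$. Nondegeneracy on $X_C \times Y_C$ gives $y \notin Y_C$, so $y$ and $Y_C$ span $Y$. Nondegeneracy on $X \times Y$ then gives $\langle x,y \rangle \neq 0$.

Assign such a pair $(x,y)$ to each set $\{i,k\}$, and keep the vectors of $\calF_A$. As in Case~1, this is a bi-representation of $K(\calF_{\{j\}})$. Its $x$-vectors lie in $X$, so its rank is at most $\ell-1$, contradicting $(*)$ with $r=1$.
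\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
An orthogonal representation $(u_v)$ gives a bi-representation of the same locality by setting $x_v=y_v=u_v$ (for the Hermitian product, take $y_v=\overline{u_v}$). Factoring a matrix that attains $\minrank_\Fset(\overline{G})$ gives a bi-representation of $G$ of locality at most $\minrank_\Fset(\overline{G})$. By Proposition~\ref{prop:bi}, both parameters are at least $\chi(G)$. Conversely, assign distinct standard basis vectors of $\Fset^{\chi(G)}$ to the color classes of an optimal coloring. This representation and its Gram matrix show that both parameters are at most $\chi(G)$.
\end{proof}

\end{document}
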